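\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\ba}{\bm a}
\newcommand{\be}{\bm e}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\bga}{\bm\gamma}
\newcommand{\bde}{\bm\delta}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D^{1,2}}
\newcommand{\cV}{\mathcal V}
\newcommand{\sN}{\mathscr N}
\newcommand{\sR}{\mathscr R}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
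\DeclareMathOperator{\dist}{dist}

\title{A Short Existence Proof for a Time-Periodic\\ Body-Liquid Interaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body is attached to an undamped linear spring and immersed in a Navier--Stokes liquid whose velocity at infinity is uniform and time-periodic. Bonheure and Galdi showed that this system has a time-periodic weak solution, whatever the period and the size of the data. We give a short proof of their theorem, including its estimate. The problem is treated as a steady one in space-time, directly in the exterior domain, on fields for which the body has zero mean velocity. On these fields the spring does no work over a period, so its lack of damping plays no role. One application of Brouwer's theorem and one passage to the limit give the velocity, and a $3\times3$ linear system then gives the position of the body. No initial-value problem, regularized equation or truncated domain is needed, and the body may be merely Lipschitz.
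\end{abstract}

\tableofcontents

\section*{Introduction}

An undamped oscillator that is forced at its natural frequency has no periodic motion. If the oscillator is a rigid body and the force comes from a time-periodic stream of viscous liquid, the outcome is less clear, because the liquid both supplies energy and dissipates it. {\sc Bonheure} and {\sc Galdi} \cite{BG} proved that, for a translating body in an unbounded liquid, a periodic motion always exists in the class of weak solutions. The period and the magnitude of the stream are arbitrary. The purpose of this paper is to prove their theorem by a shorter and more elementary argument.

Periodic flows are usually obtained as fixed points of the Poincar\'e map, which requires an invariant ball in the energy space. Here the viscous dissipation does not control the elastic energy, so the energy equation does not provide such a ball. In \cite{BG} this obstacle is overcome as follows. The domain is truncated and the convective term is mollified. The resulting initial-value problem is solved with the eigenfunctions of a coupled Stokes problem. Its Poincar\'e map is shown to be continuous and, by time-weighted second-order estimates, compact. A perturbed energy of Haraux type yields an invariant set, and Schauder's theorem yields a fixed point. Two further limits remove the mollification and the truncation.

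The same scheme was extended by {\sc Bonheure}, {\sc Galdi} and {\sc Patriarca} \cite{BGP} to a body that may also rotate about a fixed axis, a case we do not consider. For an oscillator in a channel with small flow rate, {\sc Mazzone} and {\sc Mohebbi} \cite{MM} replace the Poincar\'e map by a Leray--Schauder argument for the Galerkin differential equations. They too use a modified energy inequality to recover the missing dissipation.

Our proof does not try to recover it. It rests on three observations.
\begin{enumerate}
\item If the velocity of the body has zero mean, its primitive is periodic. Inertia and spring then contribute nothing to the energy balance over a period, and the problem is coercive in the velocity alone. A Galerkin method in space \emph{and} time produces approximate solutions exactly as for the steady Navier--Stokes equations.
\item The Galerkin spaces are invariant under shifts in time. A single test function therefore controls the time increments of the approximate solutions in $L^2$ of the whole space, and this gives compactness.
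\item The zero-mean constraint removes three test functions, while the displacement is determined by the velocity only up to three constants. Since the stiffness matrix is invertible, these constants can be chosen so that the three missing equations hold.
\end{enumerate}

Each of these devices has a history. Galerkin bases in space and time were used for periodic compressible flows in \cite{FMNP}, and for their interaction with a damped beam in \cite{KMNT}. Solving first for the oscillating part of the displacement, and afterwards for its mean, is the method of {\sc Prodi} for dissipative wave equations \cite{Prodi}; see also \cite[Chapter 4]{Lions}. The mean displacement is also read off from the equation in the last step of \cite{BG} and in \cite{BGP}. Estimates of time increments are standard in the theory of nonhomogeneous fluids \cite{AKM,Simon}. The lifting of the far-field velocity is, as in \cite{BG}, that of Leray and {\sc Hopf} \cite{Hopf}. Our contribution is to show that these tools, combined as above, replace the entire evolutionary part of the known proof. The only results we quote are the inequalities of Sobolev and Hardy and the theorems of Brouwer, Fej\'er and Kolmogorov--Riesz.

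The paper is organized as follows. Section~\ref{s:form} states the equations. Section~\ref{s:prel} introduces the function spaces and the lifting. Weak solutions are defined in Subsection~\ref{s:def}, and the theorem is stated in Subsection~\ref{s:main}. Its proof occupies Subsections~\ref{s:gal}--\ref{s:end}.

\section{Formulation of the Problem}\label{s:form}

The body occupies the closure of a bounded Lipschitz domain $\Omega_0\subset\R^3$, and the liquid fills the exterior domain $\Omega:=\R^3\setminus\overline{\Omega_0}$. The body translates, with displacement $\bde$ and velocity $\bga$. The liquid has velocity $\bv$ and pressure ${\sf p}$, and tends to the prescribed velocity $-\bV(t)$ at infinity. In a frame attached to the body, the dimensionless equations are \cite[Section 1]{BG}
\begin{equation}\label{orig}
\left\{
\begin{aligned}
&\partial_t\bv+\lambda(\bv-\bga)\cdot\nabla\bv=\Delta\bv-\nabla{\sf p},\qquad \Div\bv=0&&\text{in }\Omega\times\R,\\
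&\bv|_{\partial\Omega}=\bga,\qquad \lim_{|x|\to\infty}\bv=-\bV&&\text{for }t\in\R,\\
&\dot\bga+\mathbb A\cdot\bde+\varpi\int_{\partial\Omega}\mathbb T(\bv,{\sf p})\cdot\bm n=\bm0,\qquad \dot\bde=\bga&&\text{for }t\in\R.
\end{aligned}\right.
\end{equation}
The numbers $\lambda$ and $\varpi$ are positive, and the stiffness matrix $\mathbb A$ is symmetric and positive definite. The stress is $\mathbb T(\bv,{\sf p})=2\mathbb D(\bv)-{\sf p}\,\mathbb I$, where $\mathbb D(\bv)$ is the symmetric part of $\nabla\bv$, and the unit normal $\bm n$ points out of $\Omega$. The magnitude of the stream is contained in the Reynolds number $\lambda$, so that
\begin{equation}\label{supV}
\sup_{t\in\R}|\bV(t)|=1 .
\end{equation}
Given a $T$-periodic $\bV$, we seek a $T$-periodic solution $(\bv,\bga,\bde)$.

\section{Preliminaries}\label{s:prel}

\subsection{Function Spaces and Classical Tools}

We write $\|\cdot\|_q$ and $\|\cdot\|_{1,2}$ for the norms of $L^q(\R^3)$ and $W^{1,2}(\R^3)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, and $B_R:=\{|x|<R\}$. If a field $\bw$ on $\R^3$ is constant in $\Omega_0$, that constant is denoted by $\widehat\bw$. For such fields we set
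\[
\langle\bw,\bphi\rangle:=(\bw,\bphi)+\varpi^{-1}\widehat\bw\cdot\widehat\bphi .
\]
This is the integral of $\bw\cdot\bphi$ over $\R^3$ with weight $1$ in $\Omega$ and $(\varpi|\Omega_0|)^{-1}$ in $\Omega_0$. In particular, $\langle\bw,\bw\rangle^{1/2}$ is equivalent to $\|\bw\|_2$.

Let $\cC$ be the space of solenoidal fields in $C^1_0(\R^3)$ that are constant in a neighborhood of $\overline{\Omega_0}$. Let $\cD$ be the Hilbert space obtained by completing $\cC$ in the norm $\|\nabla\cdot\|_2$. Integration by parts in $\R^3$ gives $2(\mathbb D(\bw),\mathbb D(\bphi))=(\nabla\bw,\nabla\bphi)$, and mollification shows that the $C^\infty$ elements of $\cC$ are dense. Thus $\cD$ is the space used in \cite{BG}. By Sobolev's inequality, its elements are solenoidal fields in $L^6(\R^3)$, constant in $\Omega_0$, and
\begin{equation}\label{sob}
|\Omega_0|^{1/6}\,|\widehat\bw|\le\|\bw\|_6\le c\,\|\nabla\bw\|_2,\qquad \bw\in\cD .
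\end{equation}

For $\ba,\bw\in\cD$ and $\bphi\in\cC$, put
\[
b(\ba,\bw,\bphi):=\big((\ba-\widehat\ba)\cdot\nabla\bw,\bphi\big).
\]
H\"older's inequality and \eqref{sob} give
\begin{equation}\label{bbound}
|b(\ba,\bw,\bphi)|\le\big(\|\ba\|_6\|\bphi\|_3+|\widehat\ba|\,\|\bphi\|_2\big)\|\nabla\bw\|_2
\le c\,\|\nabla\ba\|_2\|\nabla\bw\|_2\|\bphi\|_{1,2}.
\end{equation}
The field $\ba-\widehat\ba$ vanishes in $\Omega_0$ and is solenoidal in $\R^3$. Hence
\begin{equation}\label{skew}
b(\ba,\bw,\bphi)+b(\ba,\bphi,\bw)=\int_{\R^3}(\ba-\widehat\ba)\cdot\nabla(\bw\cdot\bphi)=0,\qquad \bw,\bphi\in\cC .
\end{equation}

We shall use the following classical results.
\begin{itemize}
\item[(H)] \emph{Hardy} \cite[Lemma III.6.3]{Galdi}. If $D$ is a bounded Lipschitz domain and $w\in W^{1,2}_0(D)$, then $\|w/\dist(\cdot,\partial D)\|_{L^2(D)}\le c(D)\|\nabla w\|_{L^2(D)}$.
\item[(B)] \emph{Brouwer} \cite[Chapter 1, Lemma 4.3]{Lions}. Let $P$ be a continuous map of a finite-dimensional Euclidean space into itself, and let $\rho>0$. If $P(\xi)\cdot\xi\ge0$ whenever $|\xi|=\rho$, then $P$ has a zero with $|\xi|\le\rho$.
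\item[(KR)] \emph{Kolmogorov--Riesz} \cite[Theorem 4.26]{Brezis}. Let $\{f_N\}$ be bounded in $L^2(\R^n)$, with supports in a fixed ball. If $\sup_N\|f_N(\cdot+z)-f_N\|_{L^2(\R^n)}\to0$ as $z\to0$, then $\{f_N\}$ is relatively compact in $L^2(\R^n)$.
\end{itemize}

\subsection{Reformulation with a Lifting of the Far-Field Velocity}

We call
\[
\bU(x,t)=\sum_{i=1}^3V_i(t)\,\bU_i(x),\qquad \bU_i\in\cC,\quad \widehat\bU_i=\be_i,
\]
an \emph{admissible lifting} of $\bV$ if
\begin{equation}\label{hopf}
\lambda\,|b(\bw,\bw,\bU(t))|\le\tfrac12\|\nabla\bw\|_2^2\qquad\text{for all }\bw\in\cC,\ t\in\R .
\end{equation}

\begin{lemma}\label{l:lift}
There are fields $\bU_1,\bU_2,\bU_3$, depending only on $\Omega$ and $\lambda$, that give an admissible lifting of every $\bV$ satisfying \eqref{supV}.
\end{lemma}

\begin{proof}
Let $d(x):=\dist(x,\Omega_0)$, $0<\varepsilon<1$ and $r:=\varepsilon e^{-1/\varepsilon}$. Consider the Lipschitz function
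\[
\phi_0:=1\ \text{ if }d\le r,\qquad
\phi_0:=\varepsilon\ln(\varepsilon/d)\ \text{ if }r\le d\le\varepsilon,\qquad
\phi_0:=0\ \text{ if }d\ge\varepsilon .
\]
Let $\phi$ be its convolution with a nonnegative mollifier supported in $B_{r/2}$. Then $0\le\phi\le1$, $\phi=1$ where $d\le r/2$, and $\phi=0$ where $d\ge2\varepsilon$. Almost everywhere, $|\nabla\phi_0(y)|\le\varepsilon/d(y)$ if $d(y)\ge r$, and $\nabla\phi_0(y)=0$ otherwise. Also, $d(y)\ge r$ and $|x-y|\le r/2$ imply $d(x)\le2d(y)$. Therefore
\[
\phi\le2\varepsilon/d,\qquad|\nabla\phi|\le2\varepsilon/d\qquad\text{in }\Omega .
\]
Define
\[
\bU_i:=\tfrac12\curl(\phi\,\be_i\times\bm x)=\phi\,\be_i+\tfrac12\nabla\phi\times(\be_i\times\bm x).
\]
Then $\bU_i\in\cC$ and $\widehat\bU_i=\be_i$. In $\Omega$ the field $\bU$ vanishes outside $S:=\{0<d<2\}$, and $|\bU|\le c\,\varepsilon/d$ by \eqref{supV}. In this proof, $c$ depends only on $\Omega$.

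Fix a large $R$ and $\zeta\in C_0^\infty(B_R)$ with $\zeta=1$ on $S$. For $\bw\in\cC$, apply (H) to $\zeta(\bw-\widehat\bw)$ in $D=\Omega\cap B_R$, where $\dist(\cdot,\partial D)\le d$. With \eqref{sob}, this gives
\[
\|(\bw-\widehat\bw)/d\|_{L^2(S)}\le c\,\|\nabla(\zeta(\bw-\widehat\bw))\|_2\le c\,\|\nabla\bw\|_2 .
\]
Hence $|b(\bw,\bw,\bU)|\le c\,\varepsilon\|\nabla\bw\|_2^2$, and it suffices to choose $\varepsilon$ with $c\,\lambda\varepsilon\le\frac12$.
\end{proof}

From now on, $\bU$ is any admissible lifting, and $c$ denotes constants that depend only on $\Omega$, $\lambda$ and the fields $\bU_i$. In the unknowns $\bu:=\bv+\bV-\bU$ and $p:={\sf p}-\dot\bV\cdot\bm x$, problem \eqref{orig} becomes
\begin{equation}\label{ref}
\left\{
\begin{aligned}
&\partial_t\bu+\lambda\big[(\bu-\bga+\bU-\bV)\cdot\nabla\bu+(\bu-\bga)\cdot\nabla\bU\big]=\Div\mathbb T(\bu,p)+\bm f,\\
&\Div\bu=0,\qquad \bu|_{\partial\Omega}=\bga,\qquad\lim_{|x|\to\infty}\bu=\bm0,\\
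&\dot\bga+\mathbb A\cdot\bde+\varpi\int_{\partial\Omega}\mathbb T(\bu,p)\cdot\bm n=\bm F,\qquad\dot\bde=\bga,
\end{aligned}\right.
\end{equation}
with
\[
\bm f:=\lambda(\bV-\bU)\cdot\nabla\bU+\Delta\bU-\partial_t\bU,\qquad \bm F:=-\varpi|\Omega_0|\dot\bV .
\]
The forces will enter only through the time-dependent linear functional
\[
\ell(\bphi):=(\bm f,\bphi)+\varpi^{-1}\bm F\cdot\widehat\bphi,\qquad\bphi\in\cC,
\]
in which $(\Delta\bU,\bphi)$ means $-(\nabla\bU,\nabla\bphi)$. There is no boundary term, since $\nabla\bU=0$ near $\partial\Omega$. As the $\bU_i$ belong to $C_0^1(\R^3)$, \eqref{supV} and \eqref{sob} give
\begin{equation}\label{force}
|\ell(\bphi)|\le g(t)\,\|\nabla\bphi\|_2,\qquad g:=c\,(|\bV|+|\dot\bV|).
\end{equation}

\section{Existence of $T$-periodic Weak Solutions}

\subsection{Definition of Weak Solutions}\label{s:def}

Let $\cC_\sharp$ be the space of solenoidal, $T$-periodic fields $\bphi\in C^1(\R^3\times\R)$ that equal $\widehat\bphi(t)$ in a neighborhood of $\overline{\Omega_0}$ and vanish outside a ball. The neighborhood and the ball may depend on $\bphi$, but not on $t$. Set
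\begin{align*}
\sN(\bu;\bphi)&:=(\nabla\bu,\nabla\bphi)+\lambda\,b(\bu+\bU,\bu,\bphi)+\lambda\,b(\bu,\bU,\bphi)-\ell(\bphi),\\
\sR(\bu,\bde;\bphi)&:=\int_0^T\Big[-\langle\bu,\partial_t\bphi\rangle+\varpi^{-1}\widehat\bphi\cdot\mathbb A\cdot\bde+\sN(\bu;\bphi)\Big]\dt .
\end{align*}
Take a smooth periodic solution of \eqref{ref} and extend $\bu$ by $\bga$ in $\Omega_0$. Multiplying the first equation by $\bphi\in\cC_\sharp$, integrating by parts and using the equation of the body, we find $\sR(\bu,\bde;\bphi)=0$. This leads to the notion of solution introduced in \cite[Definition 3.1]{BG}.

\begin{definition}\label{d:weak}
A \emph{$T$-periodic weak solution} of \eqref{ref} is a triple $(\bu,\bga,\bde)$ such that
\begin{itemize}
\item[(i)] $\bu\in L^2(0,T;\cD)$ and $\bga=\widehat\bu=\bu|_{\partial\Omega}\in L^2(0,T;\R^3)$;
\item[(ii)] $\bde\in W^{1,2}(0,T;\R^3)$, $\dot\bde=\bga$ and $\int_0^T\bga\dt=\bm0$;
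\item[(iii)] $\sR(\bu,\bde;\bphi)=0$ for all $\bphi\in\cC_\sharp$.
\end{itemize}
\end{definition}

We record two properties of $\sN$, valid for almost every $t$. By \eqref{skew}, \eqref{hopf} and \eqref{force},
\begin{equation}\label{coer}
\sN(\bw;\bw)=\|\nabla\bw\|_2^2-\lambda\,b(\bw,\bw,\bU)-\ell(\bw)\ge\tfrac14\|\nabla\bw\|_2^2-g^2,\qquad\bw\in\cC .
\end{equation}
By \eqref{supV}, \eqref{bbound} and \eqref{force},
\begin{equation}\label{grow}
|\sN(\bw;\bphi)|\le c\,\big(g+\|\nabla\bw\|_2+\|\nabla\bw\|_2^2\big)\|\bphi\|_{1,2},\qquad\bw\in\cD,\ \bphi\in\cC .
\end{equation}
If $\bu$ and $\bde$ are as in (i) and (ii), and $g\in L^2(0,T)$, then \eqref{sob} and \eqref{grow} show that the linear functional $\sR(\bu,\bde;\cdot)$ is continuous on $\cC_\sharp$ for the norm
\[
\|\bphi\|_\sharp:=\max_t\big(\|\bphi(t)\|_{1,2}+\|\partial_t\bphi(t)\|_{6/5}\big).
\]

\subsection{The Main Theorem and the Strategy of Its Proof}\label{s:main}

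\begin{theorem}[Bonheure--Galdi {\cite[Theorem 3.1]{BG}}]\label{t:main}
Let $T>0$, let $\bV\in W^{1,2}(0,T;\R^3)$ be $T$-periodic and normalized by \eqref{supV}, and let $\bU$ be an admissible lifting. Then \eqref{ref} has a $T$-periodic weak solution with
\begin{equation}\label{est}
\int_0^T\big(\|\nabla\bu\|_2^2+|\bga|^2\big)\dt\le C\,\cV,\qquad\cV:=\int_0^T\big(|\bV|^2+|\dot\bV|^2\big)\dt .
\end{equation}
The constant $C$ depends only on $\Omega$, $\lambda$ and the $\bU_i$. For the lifting of Lemma~\ref{l:lift}, it depends only on $\Omega$ and $\lambda$.
\end{theorem}

\begin{remark}
In \cite{BG} the domain is of class $C^2$. The lifting chosen there, extended by $\bV$ in $\Omega_0$, is admissible, so it is covered by the statement above. In the arXiv version of \cite{BG}, the factor $\lambda$ in $\bm f$ and the factor $\varpi^{-1}$ in $\ell$ do not appear. Our proof uses no property of $\ell$ other than \eqref{force}. It therefore applies unchanged to that form of the equations, with $C$ depending also on $\varpi$.
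\end{remark}

We first regard the displacement as a function of the velocity, namely
\[
J\bu(t):=\int_0^t\widehat\bu(s)\ds ,
\]
and solve $\sR(\bu,J\bu;\bphi)=0$ in finite-dimensional spaces of periodic fields on which $\widehat\bu$ and $\widehat\bphi$ have zero mean. We then estimate the time increments of these solutions and pass to the limit. Finally we add a constant vector to $J\bu$, in order to remove the restriction on $\widehat\bphi$.

\subsection{Approximate Solutions in Space-Time}\label{s:gal}

With the norm $\|\cdot\|_{1,2}+\|\cdot\|_{6/5}$, the space $\cC$ is separable, being a subspace of $W^{1,2}(\R^3)\cap L^{6/5}(\R^3)$. Choose a dense sequence $\{\bpsi_j\}\subset\cC$ whose first three terms are $\bU_1,\bU_2,\bU_3$. For $N\ge3$, let
\begin{align*}
Y_N&:=\operatorname{span}\big\{\bpsi_j(x)\cos(2\pi kt/T),\ \bpsi_j(x)\sin(2\pi kt/T):\ 1\le j\le N,\ 0\le k\le N\big\},\\
X_N&:=\Big\{\bphi\in Y_N:\ \int_0^T\widehat\bphi\dt=\bm0\Big\}.
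\end{align*}
These are finite-dimensional subspaces of $\cC_\sharp$. They increase with $N$ and are invariant under shifts in time. Since $\widehat\bU_i=\be_i$,
\begin{equation}\label{split}
Y_N=X_N\oplus\operatorname{span}\{\bU_1,\bU_2,\bU_3\}.
\end{equation}

\begin{lemma}\label{l:dense}
The union of the spaces $Y_N$ is dense in $\cC_\sharp$ for the norm $\|\cdot\|_\sharp$.
\end{lemma}

\begin{proof}
Let $\bphi\in\cC_\sharp$. Its Fej\'er means in $t$ are trigonometric polynomials with coefficients in $\cC$, and they vanish outside a fixed ball. Since $\bphi$, $\nabla\bphi$ and $\partial_t\bphi$ are uniformly continuous, the means converge to $\bphi$ uniformly together with their first derivatives, and hence in $\|\cdot\|_\sharp$. It remains to replace each of the finitely many coefficients of a given mean by a sufficiently close $\bpsi_j$.
\end{proof}

\begin{lemma}\label{l:gal}
For every $N\ge3$ there is $\bu_N\in X_N$ such that
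\begin{gather}
\sR(\bu_N,J\bu_N;\bphi)=0\qquad\text{for all }\bphi\in X_N,\label{gal}\\
\int_0^T\|\nabla\bu_N\|_2^2\dt\le\rho^2:=4\int_0^Tg^2\dt .\label{apriori}
\end{gather}
\end{lemma}

\begin{proof}
Give $X_N$ the scalar product $[\bw,\bphi]:=\int_0^T(\nabla\bw,\nabla\bphi)\dt$, and define $P:X_N\to X_N$ by
\[
[P(\bw),\bphi]=\sR(\bw,J\bw;\bphi)\qquad\text{for all }\bphi\in X_N .
\]
The map $P$ is polynomial, hence continuous. For $\bw\in X_N$ the function $J\bw$ is $T$-periodic, because $\widehat\bw$ has zero mean. Since $\mathbb A$ is symmetric,
\[
\int_0^T\big[-\langle\bw,\partial_t\bw\rangle+\varpi^{-1}\widehat\bw\cdot\mathbb A\cdot J\bw\big]\dt
=\frac12\Big[-\langle\bw,\bw\rangle+\varpi^{-1}J\bw\cdot\mathbb A\cdot J\bw\Big]_{t=0}^{t=T}=0 .
\]
Thus \eqref{coer} gives
\[
[P(\bw),\bw]=\int_0^T\sN(\bw;\bw)\dt\ge\tfrac14\big([\bw,\bw]-\rho^2\big),
\]
and the lemma follows from (B).
\end{proof}

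\subsection{A Key Lemma on Time Increments}\label{s:key}

In an exterior domain, \eqref{apriori} does not bound $\bu_N$ in $L^2$. The equation does, however, bound its time increments in that norm.

\begin{lemma}\label{l:key}
There is a constant $K$, independent of $N$ and $h$, such that
\[
\int_0^T\|\bu_N(t+h)-\bu_N(t)\|_2^2\dt\le K\,h^{1/2},\qquad0<h\le T .
\]
\end{lemma}

\begin{proof}
The constants $K_i$ below are independent of $N$ and $h$. By \eqref{sob} and \eqref{apriori}, we have $\max_t|J\bu_N|\le c\,T^{1/2}\rho$. Hence \eqref{gal}, \eqref{grow} and \eqref{apriori} yield
\begin{equation}\label{dual}
\Big|\int_0^T\langle\bu_N,\partial_t\bphi\rangle\dt\Big|\le K_1\max_t\|\bphi(t)\|_{1,2}\qquad\text{for all }\bphi\in X_N .
\end{equation}
Set
\[
\bw(t):=\bu_N(t+h)-\bu_N(t),\qquad y^2:=\int_0^T\langle\bw,\bw\rangle\dt,\qquad\bphi(t):=\int_0^h\bw(t-s)\ds,
\]
with $y\ge0$. Since $X_N$ is finite-dimensional and invariant under shifts in time, $\bphi\in X_N$. Moreover $\partial_t\bphi(t)=\bw(t)-\bw(t-h)$, so that, by periodicity,
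\[
-\int_0^T\langle\bu_N,\partial_t\bphi\rangle\dt=\int_0^T\langle\bu_N(t+h)-\bu_N(t),\bw(t)\rangle\dt=y^2 .
\]
By \eqref{apriori}, $\int_0^T\|\nabla\bw\|_2^2\dt\le4\rho^2$. The Cauchy--Schwarz inequality then gives
\[
\max_t\|\bphi(t)\|_{1,2}\le h^{1/2}\Big(\int_0^T\|\bw\|_{1,2}^2\dt\Big)^{1/2}\le K_2\,h^{1/2}(y+1).
\]
Inserting the last two relations in \eqref{dual}, we get $y^2\le K_3h^{1/2}(y+1)$. By Young's inequality, $y^2\le K_3^2h+2K_3h^{1/2}$. This proves the lemma, since $h\le T$.
\end{proof}

\subsection{$T$-periodic Weak Solutions: Proof of the Main Theorem}\label{s:end}

\noindent\textbf{Convergence.}
By \eqref{sob} and \eqref{apriori}, the $T$-periodic fields $\bu_N$ are bounded in $L^2_{\rm loc}(\R^3\times\R)$, and
\[
\int_0^T\|\bu_N(\cdot+z,t)-\bu_N(\cdot,t)\|_2^2\dt\le\rho^2|z|^2,\qquad z\in\R^3 .
\]
Together with Lemma~\ref{l:key}, this allows us to apply (KR) to $\{\chi\bu_N\}$ for every $\chi\in C_0^\infty(\R^4)$. A diagonal subsequence, not relabeled, therefore satisfies
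\begin{equation}\label{conv}
\bu_N\to\bu\quad\text{weakly in }L^2(0,T;\cD)\text{ and strongly in }L^2(B_R\times(0,T))\text{ for all }R .
\end{equation}
Restricting the strong convergence to $\Omega_0$, we obtain $\widehat\bu_N\to\widehat\bu=:\bga$ in $L^2(0,T;\R^3)$. Hence $\int_0^T\bga\dt=\bm0$, and $J\bu_N\to J\bu$ uniformly on $[0,T]$. Since $\rho^2\le c\,\cV$, estimate \eqref{est} follows from \eqref{apriori}, weak lower semicontinuity and \eqref{sob}.

\medskip
\noindent\textbf{The limit equation.}
Fix $M\ge3$ and $\bphi\in X_M$. Then \eqref{gal} holds for this $\bphi$ and all $N\ge M$. Its only term that is not affine in $\bu_N$ is $\lambda\int_0^Tb(\bu_N,\bu_N,\bphi)\dt$. As $\bphi$ is bounded and vanishes outside a ball, \eqref{conv} implies that, in $L^2(\Omega\times(0,T))$,
\[
(\bu_N-\widehat\bu_N)\otimes\bphi\to(\bu-\bga)\otimes\bphi\quad\text{strongly},\qquad\nabla\bu_N\to\nabla\bu\quad\text{weakly}.
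\]
So this term tends to $\lambda\int_0^Tb(\bu,\bu,\bphi)\dt$. By \eqref{sob} and \eqref{bbound}, the remaining terms are continuous affine functionals of $\bu_N\in L^2(0,T;\cD)$, and they pass to the weak limit. Thus
\begin{equation}\label{limit}
\sR(\bu,J\bu;\bphi)=0\qquad\text{for all }\bphi\in X_M,\ M\ge3 .
\end{equation}

\medskip
\noindent\textbf{The position of the body.}
Since $\mathbb A$ is invertible, there is a unique $\bde_0\in\R^3$ with
\begin{equation}\label{delta0}
\be_i\cdot\mathbb A\cdot\bde_0=-\frac\varpi T\,\sR(\bu,J\bu;\bU_i),\qquad i=1,2,3 .
\end{equation}
Let $\bde:=\bde_0+J\bu$. The triple $(\bu,\bga,\bde)$ satisfies (i) and (ii) of Definition~\ref{d:weak}, and
\[
\sR(\bu,\bde;\bphi)=\sR(\bu,J\bu;\bphi)+\varpi^{-1}\Big(\int_0^T\widehat\bphi\dt\Big)\cdot\mathbb A\cdot\bde_0,\qquad\bphi\in\cC_\sharp .
\]
The right-hand side vanishes for $\bphi\in X_M$ by \eqref{limit}, and for $\bphi=\bU_i$ by \eqref{delta0}. By \eqref{split}, it vanishes on every $Y_M$. Since $\sR(\bu,\bde;\cdot)$ is continuous for $\|\cdot\|_\sharp$, Lemma~\ref{l:dense} shows that it vanishes on $\cC_\sharp$. This is (iii), and Theorem~\ref{t:main} is proved. \qed

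\begin{thebibliography}{99}

\bibitem{AKM} S.N. Antontsev, A.V. Kazhikhov and V.N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, Amsterdam, 1990.

\bibitem{BG} D. Bonheure and G.P. Galdi, Global weak solutions to a time-periodic body-liquid interaction problem, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}; arXiv:2309.06602. Statement numbers refer to the arXiv version.

\bibitem{BGP} D. Bonheure, G.P. Galdi and C. Patriarca, Forced oscillations of a spring-mounted body by a viscous liquid: rotational case, \emph{Pure Appl. Anal.} \textbf{7} (2025), 1209--1236.

\bibitem{Brezis} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{FMNP} E. Feireisl, P.B. Mucha, A. Novotn\'y and M. Pokorn\'y, Time-periodic solutions to the full Navier--Stokes--Fourier system, \emph{Arch. Ration. Mech. Anal.} \textbf{204} (2012), 745--786.

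\bibitem{Galdi} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{Hopf} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \emph{Math. Ann.} \textbf{117} (1941), 764--775.

\bibitem{KMNT} O. Kreml, V. M\'acha, \v S. Ne\v casov\'a and S. Trifunovi\'c, On time-periodic solutions to an interaction problem between compressible viscous fluids and viscoelastic beams, arXiv:2307.02687.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MM} G. Mazzone and M. Mohebbi, On periodic motions of a harmonic oscillator interacting with incompressible fluids, arXiv:2312.08690.

\bibitem{Prodi} G. Prodi, Soluzioni periodiche dell'equazione delle onde con termine dissipativo non lineare, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{36} (1966), 37--49.

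\bibitem{Simon} J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure, \emph{SIAM J. Math. Anal.} \textbf{21} (1990), 1093--1117.

\end{thebibliography}
\end{document}
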